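\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Width of Complete Band Gaps in Low Contrast Electromagnetic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper and lower bounds are established for the gap-to-midgap ratio $g$ of a complete band gap in a non-magnetic three-dimensional dielectric whose permittivity lies between $1$ and $1+\delta$. Every such medium, periodic or not, satisfies $g\le C\delta^{3/2}$. Crystals without strong fluctuations on scales longer than the wavelength satisfy $g\le C\delta^2\log^2\delta$, for every lattice and every band. The exponent $2$ is optimal: anisotropic crystals of this class with $g\ge\delta^{2+o(1)}$ are constructed. This proves, for that class, the quadratic law predicted in the optics literature.
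\end{abstract}
\maketitle

\section{Introduction}

A photonic crystal with a complete band gap excludes light of all directions and polarizations over an interval of frequencies. The length of this interval sets the usable bandwidth of a device, and it is limited by the dielectric contrast of the available materials, see \cite{JJWM}. We ask how wide a gap a given contrast can produce in three dimensions when the geometry is unrestricted.

In a non-magnetic medium, with the speed of light set to one, time harmonic fields solve $\curl E=i\omega H$ and $\curl H=-i\omega\epsilon E$. Eliminating $H$ gives:
\begin{equation}\label{maxwell}
\curl\curl E=\omega^2\epsilon(x)E,\qquad x\in\R^3.
\end{equation}
The permittivity is a measurable, real symmetric matrix with:
\begin{equation}\label{contrast}
I\le\epsilon(x)\le(1+\delta)I .
\end{equation}
After a change of units, this includes every crystal made of two isotropic materials with contrast $1+\delta$. The size of a gap $(\omega_-,\omega_+)$ is measured by:
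\begin{equation}\label{ratio}
g=\frac{\omega_+-\omega_-}{\omega},\qquad \omega=\frac{\omega_++\omega_-}{2}.
\end{equation}

The mathematical theory has concentrated on high contrast. Gaps for two-dimensional crystals are obtained in \cite{FK,LV}, and Filonov \cite{Fi} obtains three-dimensional gaps by varying the permeability as well. Lipton, Viator, Jim\'enez Bola\~nos and Adili \cite{LVJA} expand the Bloch eigenvalues of \eqref{maxwell} in the inverse contrast and separate the branches at each fixed quasi-momentum. They do so as a step toward expressing the size of three-dimensional gaps in terms of the contrast.

The other end of the contrast scale has been explored numerically. The diamond structures introduced in \cite{HCS} need a refractive index ratio of about $1.9$, see \cite{Men}, and Itin \cite{It} has recently reached $1.55$ with large cells. Maiwald et al.\ \cite{Ma} superpose many gratings and estimate that their best three-dimensional gap is \emph{quadratic} in the contrast. This estimate is heuristic, and it neglects couplings of the same order as the predicted gap, as noted in \cite{Ma,It}. Rigorous upper bounds are available for a given lattice and band \cite{RT,It}. To our knowledge, the only bound that covers all structures is the min-max inequality $\omega_+/\omega_-\le\sqrt{1+\delta}$, which is \emph{linear} in $\delta$. In one dimension this linear order is attained by a Bragg mirror.

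In this paper, we prove that the linear order is never attained in three dimensions. Every medium satisfying \eqref{contrast}, whether periodic, quasiperiodic or amorphous, has $g\le C\delta^{3/2}$, see Theorem~\ref{universal}. For crystals, we also bound $g$ by a weighted sum of the Fourier coefficients of $\epsilon$. This gives $g\le C\delta^2\log^2\delta$ when the correlation length is at most of the order of the wavelength, see Theorem~\ref{born}. We then construct crystals of this kind with $g\ge\delta^{2+o(1)}$, see Theorem~\ref{sharp}. The quadratic law is Corollary~\ref{law}.

The cell and the band index are arbitrary, so there is no level spacing on which to base a perturbation series. The upper bounds use instead Hilbert--Schmidt norms per unit volume, together with the fact that two thin spherical shells in $\R^3$ have a small intersection. Theorem~\ref{born} is a Birman--Schwinger count inside the continuous spectrum, in the spirit of \cite{FLLS}. Theorem~\ref{universal} uses approximate solutions built from a one-way wave equation.

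The lower bound starts from a magnetic medium for which the variables separate, as they do for the Witten complex \cite{Wi}. Its spectrum lies in a sum of three one-dimensional spectra. Sums of this kind are used in \cite{DFG} to open gaps for Schr\"odinger operators. We take finite-gap operators \cite{DMN} whose bands form an arithmetic progression of step $h$, and show that a typical one has a coefficient of size about $\sqrt h$. The magnetic response is then reproduced, with error $o(h)$, by a permittivity alone.

The paper is arranged as follows. Section~\ref{setting} fixes the setting and Section~\ref{results} states the results. The upper bounds are derived in Sections~\ref{pf1} and \ref{pf2}. The one-dimensional construction is given in Section~\ref{oned} and the crystals are built in Section~\ref{pf3}. The facts that we need about finite-gap operators are proved in the appendix.

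\section{Hilbert Space Setting and Norms per Unit Volume}\label{setting}

Throughout, $0<\delta\le1/2$ and $\mathcal E_\delta$ is the set of permittivities satisfying \eqref{contrast}. The letters $C,c$ denote positive constants, which are absolute unless stated otherwise. The operator $\mathcal A_\epsilon=\epsilon^{-1/2}\curl\curl\epsilon^{-1/2}$ is self-adjoint in $L^2(\R^3,\mathbb C^3)$ and has the same nonzero spectrum as $\curl\epsilon^{-1}\curl$. If $\epsilon$ is periodic, this spectrum consists of the numbers $\omega^2>0$ for which \eqref{maxwell} has a nonzero $\alpha$-quasiperiodic solution for some $\alpha\in\R^3$.

\begin{definition}
A bounded interval $(\omega_-,\omega_+)\subset(0,\infty)$ is a \emph{complete gap} if $(\omega_-^2,\omega_+^2)$ does not meet $\sigma(\mathcal A_\epsilon)$. Its midpoint $\omega$ and relative width $g\le2$ are given by \eqref{ratio}.
\end{definition}

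For a bounded symmetric matrix field $P$, we write:
\[
M=\curl\curl-I,\qquad T=M-P .
\]

\begin{lemma}\label{normal}
Let $\epsilon\in\mathcal E_\delta$ have a complete gap, and let $\bar\epsilon\in[1,1+\delta]$. Choose the unit of length so that $\bar\epsilon\omega^2=1$, and set $P=\epsilon/\bar\epsilon-I$. Then $\|P\|\le\delta$, and $\|Tu\|\ge\frac g4\|u\|$ on the domain of $T$.
\end{lemma}
\begin{proof}
We have $T=\epsilon^{1/2}(\mathcal A_\epsilon-\omega^2)\epsilon^{1/2}$. The distance from $\omega^2$ to $\sigma(\mathcal A_\epsilon)$ is at least $\omega^2-\omega_-^2\ge\omega^2g/2\ge g/4$.
\end{proof}

Let $D=-i\nabla$, let $\pi(k)$ be the orthogonal projection onto $k^\perp$, and set $e(k)=|k|^2-1$. The symbol of $M$ is $e(k)\pi(k)-(I-\pi(k))$. We introduce:
\[
\Pi=1_{\{|D|\le2\}}\,\pi(D),\qquad G=M^{-1}(I-\Pi),\qquad \|G\|\le1 .
\]

An operator $A$ that commutes with the translations of a lattice has Floquet fibers $A(\alpha)$, with $\alpha$ in the Brillouin zone $Y^*$. We define:
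\[
\|A\|_{\HS}^2=\int_{Y^*}\operatorname{tr}\big(A(\alpha)^*A(\alpha)\big)\,d\alpha ,
\]
and we write $\dim F=\|F\|_{\HS}^2$ for an orthogonal projection $F$. Conjugation by a plane wave shifts $\alpha$ and preserves this norm. If $P=\sum_q\hat P(q)e^{iq\cdot x}$, where $q$ runs over the reciprocal lattice, then:
\begin{equation}\label{hs}
\|a(D)Pb(D)\|_{\HS}^2=\sum_q\int_{\R^3}|a(k+q)\hat P(q)b(k)|^2\,dk ,
\end{equation}
where $|\cdot|$ is the Frobenius norm. The dimension of space enters through the following lemma.

\begin{lemma}\label{shell}
For $q\ne0$ and measurable $f_1,f_2\ge0$, we have:
\[
\int_{\R^3}f_1(e(k))\,f_2(e(k+q))\,dk\le\frac{\pi}{2|q|}\int_\R f_1\int_\R f_2 .
\]
\end{lemma}
\begin{proof}
In cylindrical coordinates $(r,z)$ about $q$, the volume element is $\pi\,d(r^2)\,dz$. The map $(r^2,z)\mapsto(e(k),e(k+q))$ is injective with Jacobian $2|q|$.
\end{proof}

\section{Bounds on the Width of a Complete Gap}\label{results}

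The first theorem makes no assumption on the geometry.

\begin{theorem}[Arbitrary media]\label{universal}
Every complete gap of every $\epsilon\in\mathcal E_\delta$ satisfies $g\le C\delta^{3/2}$.
\end{theorem}

Now let $\epsilon$ be periodic. Let $\bar\epsilon$ be the mean of $\frac13\operatorname{tr}\epsilon$, and let $\epsilon_q$ be the Fourier coefficients of $\epsilon-\bar\epsilon I$. The \emph{scattering strength} at the midgap frequency $\omega$ is defined by:
\begin{equation}\label{beta}
\beta=\sum_q\frac{\omega}{|q|+\delta^2\omega}\,|\epsilon_q|^2 .
\end{equation}
It does not depend on the unit of length. The weight $\omega/|q|$ is that of the Born scattering rate, and $\beta/\delta^2$ plays the role of a correlation length measured in wavelengths. Since $\sum|\epsilon_q|^2\le3\delta^2$, we have $\beta=O(\delta^2)$ for a scalar permittivity with no Fourier components in $0<|q|<c\omega$. The same is true whenever $\sum_{|q|\le s\omega}|\epsilon_q|^2\le C\delta^2s^2$ for $0<s\le1$. Neither condition limits the size of the cell.

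\begin{theorem}[Crystals]\label{born}
Every complete gap of a periodic $\epsilon\in\mathcal E_\delta$ satisfies:
\[
g\le C\big(\delta^2+\beta\log^2\delta\big).
\]
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{sharp}
Let $\gamma>0$. For all sufficiently small $\delta$, there is a smooth $\epsilon\in\mathcal E_\delta$, periodic on a cubic lattice, that has a complete gap with $g\ge\delta^{2+\gamma}$ and $\beta\le\delta^2$.
\end{theorem}

Combining the last two theorems, we obtain the following.

\begin{corollary}[Quadratic law]\label{law}
Fix $A\ge1$. The supremum of $g$ over all complete gaps of periodic $\epsilon\in\mathcal E_\delta$ with $\beta\le A\delta^2$ equals $\delta^{2+o(1)}$ as $\delta\to0$.
\end{corollary}

The permittivity in Theorem~\ref{sharp} is anisotropic. For the two-phase crystals considered in \cite{LVJA}, both upper bounds apply as stated, and the construction gives a weaker lower bound.

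\begin{corollary}\label{twophase}
Consider crystals with permittivity $1+\delta$ in finitely many disjoint closed balls inside the cell, and permittivity $1$ elsewhere. As $\delta\to0$, the supremum of $g$ over these crystals lies between $\delta^{4+o(1)}$ and $C\delta^{3/2}$.
\end{corollary}

\section{Derivation of the Bound for Arbitrary Media}\label{pf1}

Since $g\le2$, we may suppose that $\delta$ is small. We first construct approximate solutions in a periodic medium. The set $S$ below will allow us to remove the periodicity.

\begin{lemma}\label{quasi}
Let $P$ be periodic with $\|P\|\le\delta$, and let $S$ be a set with the same periods and volume fraction at most $\delta^3$. There is a nonzero $f$ in the domain of $T$ with $\|Tf\|\le C\delta^{3/2}\|f\|$ and $\|1_Sf\|\le\frac12\|f\|$.
\end{lemma}

\begin{proof}
\emph{Step 1. The one-way operator.} Write $k=(k_1,p)$ with $p\in\R^2$. Let $\rho\in[\frac14,\frac12]$, to be chosen in Step 3. For $|p|\le\rho$, set $b(p)=\sqrt{1-|p|^2}$ and $\pi^\circ(p)=\pi(b(p),p)$. Let $\mathcal H$ be the range of the multiplier $1_{\{|p|\le\rho\}}\pi^\circ(p)$, and let $\iota:\mathcal H\to L^2$ be the multiplier $(2b(p))^{-1/2}$. On $\mathcal H$, define:
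\[
L_0=D_1-b(D_2,D_3),\qquad L=L_0-\iota^*P\iota,\qquad \|L-L_0\|\le\delta .
\]
Let $F_J$ be the spectral projection of $L$ for an interval $J$, and set $F=F_{[-\delta^2,\delta^2]}$. Multiplication by $e^{iax_1}$ commutes with $\iota$ and with $P$. Therefore:
\begin{equation}\label{boost}
e^{iax_1}Le^{-iax_1}=L-a,\qquad e^{iax_1}F_Je^{-iax_1}=F_{J+a}.
\end{equation}
Comparing $L$ with $L_0$ in each fiber shows that $\dim F_{[-2\delta,2\delta]}$ is finite and at least $\dim1_{[-\delta,\delta]}(L_0)=4\pi\rho^2\delta$. The interval $[-2\delta,2\delta]$ is covered by at most $3/\delta$ translates of $[-\delta^2,\delta^2]$, so \eqref{boost} gives:
\begin{equation}\label{dimF}
\dim F\ge c\delta^2 .
\end{equation}

\emph{Step 2. The approximate solution.} Let $Z=\{k:|p|\le\rho,\ |k_1-b(p)|\le\frac12\}$. For a unit vector $\psi$ in the range of $F$, put $u=1_Z(D)\pi(D)\iota\psi$. We have $\|L_0\psi\|\le2\delta$, and $|\pi(k)-\pi^\circ(p)|\le C|k_1-b|$ on $Z$. Hence $\|u-\iota\psi\|\le C\delta$. From $e(k)=(k_1+b)(k_1-b)$ and $L_0\psi=\iota^*P\iota\psi+O(\delta^2)$, we obtain:
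\[
Tu=R(D)P\iota\psi+O(\delta^2),\qquad R(k)=1_Z(k)\frac{k_1+b}{2b}\,\pi(k)\pi^\circ(p)-I .
\]
On $Z$, we have $|\pi(k)R(k)|\le C|k_1-b|\le C|e(k)|$. The symbol of $(M-i\delta)^{-1}R(D)$ is therefore bounded by $C(1+m(k))$, where:
\[
m(k)=\frac{1-1_Z(k)}{|e(k)|+\delta}.
\]
Set $X=m(D)P\iota$ and $v=(T-i\delta)^{-1}Tu$. In the identity $(T-i\delta)^{-1}=[I+(T-i\delta)^{-1}P](M-i\delta)^{-1}$, the bracket has norm at most $2$. It follows that:
\begin{equation}\label{v}
\|v\|\le C(\delta+\|X\psi\|),\qquad T(u-v)=-i\delta v .
\end{equation}

\emph{Step 3. Scattering out of $Z$.} We show that $\rho$ can be chosen so that:
\begin{equation}\label{Xfree}
\|X(L_0-i\delta)^{-1}\|_{\HS}^2\le C .
\end{equation}
By \eqref{hs} and $\sum|\hat P(q)|^2\le3\delta^2$, it suffices to prove, for every $q=(q_1,q')$, that:
\[
\int_{1/4}^{1/2}\int_{|p|\le\rho}\frac{m(k+q)^2}{(k_1-b(p))^2+\delta^2}\,dk\,d\rho\le C\delta^{-2}.
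\]
The region $|k_1-b|>\frac14$ contributes at most $C\int(|e(k)|+\delta)^{-2}dk\le C/\delta$. In the remaining region, the integrand is at most:
\[
C\,\big(1-1_Z(k+q)\big)\,(|e(k)|+\delta)^{-2}\,(|e(k+q)|+\delta)^{-2}.
\]
By Lemma~\ref{shell}, the product of the last two factors has integral at most $C\delta^{-2}/|q|$. This settles the case $|q|\ge\frac18$.

Suppose that $|q|<\frac18$. If $|p+q'|\le\rho$, then $|k_1+q_1-b(p+q')|\le\frac14+2|q|$, so $k+q\in Z$. For fixed $k$, the integrand thus vanishes unless $|p|\le\rho<|p+q'|$. These values of $\rho$ form a set of measure at most $|q|$, which is empty if $q=0$. This cancels the factor $1/|q|$ and proves \eqref{Xfree}.

\emph{Step 4. Spectral averaging.} Since $\|(L_0-i\delta)F_{[-2\delta,2\delta]}\|\le4\delta$, estimate \eqref{Xfree} gives $\|XF_{[-2\delta,2\delta]}\|_{\HS}^2\le C\delta^2$. For $|a|\le\delta$, we have $m(k-a\be_1)\le C(1+m(k))$. Indeed, such a shift changes $|e|+\delta$ by a bounded factor, and it can cross $\partial Z$ only at the faces $|k_1-b|=\frac12$, where $|e|\ge c$. Conjugating $XF$ by $e^{iax_1}$ and using \eqref{boost}, we find:
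\[
\|XF\|_{\HS}^2\le C\|XF_{[a-\delta^2,a+\delta^2]}\|_{\HS}^2+C\delta^2\dim F .
\]
The map $J\mapsto\|XF_J\|_{\HS}^2$ is a measure. Averaging over $|a|\le\delta$ and using \eqref{dimF} gives:
\[
\|XF\|_{\HS}^2\le C\delta\,\|XF_{[-2\delta,2\delta]}\|_{\HS}^2+C\delta^2\dim F\le C\delta\dim F .
\]
By \eqref{hs}, we also have $\|1_S1_Z(D)\|_{\HS}^2\le C\delta^3\le C\delta\dim F$. Hence some unit vector $\psi$ in the range of $F$ satisfies $\|X\psi\|^2+\|1_Su\|^2\le C\delta$. For this $\psi$, \eqref{v} gives $\|v\|\le C\sqrt\delta$. Since $\|\iota\psi\|\ge2^{-1/2}$, the field $f=u-v$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Apply Lemma~\ref{normal} with $\bar\epsilon=1$. From $\|\curl w\|^2\le\|Tw\|\|w\|+2\|w\|^2$, we see that $T^{-1}$ and $\curl T^{-1}$ have norm at most $C/g$.

Let $T_\ell$ be the operator obtained by extending the restriction of $P$ to $[0,\ell)^3$ periodically. Fix $\chi\in C_c^\infty((0,1)^3)$, $0\le\chi\le1$, equal to $1$ on a set of measure at least $1-\delta^3$. Put $\chi_n(x)=\chi(x/\ell-n)$ for $n\in\mathbb Z^3$. Let $f$ be given by Lemma~\ref{quasi} for $T_\ell$ and $S=\{\sum\chi_n\ne1\}$. We normalize $\|f\|=1$, so that $\|\curl f\|\le C$.

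On the support of $\chi_n$, the operator $T_\ell$ agrees with a translate $T^{(n)}$ of $T$. In the weak sense:
\[
T^{(n)}(\chi_nf)=\chi_nT_\ell f+\nabla\chi_n\times\curl f+\curl(\nabla\chi_n\times f).
\]
Testing against $(T^{(n)})^{-1}\chi_nf$ gives:
\[
cg\,\|\chi_nf\|\le\|\chi_nT_\ell f\|+\|\nabla\chi_n\times\curl f\|+\|\nabla\chi_n\times f\| .
\]
We square and sum over $n$ to get $cg\le C\delta^{3/2}+C\|\nabla\chi\|_\infty/\ell$. Now let $\ell\to\infty$.
\end{proof}

\section{Derivation of the Quadratic Bound}\label{pf2}

\begin{proof}[Proof of Theorem~\ref{born}]
Apply Lemma~\ref{normal} with the mean value $\bar\epsilon$. Then $\sum_q|\hat P(q)|^2/(|q|+\delta^2)\le C\beta$. We may assume that $g\ge100\delta^2$. Set $t=g/20$, so that $\delta^2\le t\le1/10$.

Let $T_0=\Pi T\Pi$, acting on the range of $\Pi$, and let $\Pi^\perp=I-\Pi$. For $u$ in the range of $\Pi$, the vector $w=(\Pi^\perp T\Pi^\perp)^{-1}\Pi^\perp Pu$ is orthogonal to $u$. It satisfies $\|w\|\le2\delta\|u\|$ and $T(u+w)=T_0u-\Pi Pw$. Hence $\|T_0u\|\ge(g/4-2\delta^2)\|u\|$, and $T_0$ has no spectrum in $[-4t,4t]$. For almost every $\alpha$, the finite matrices $T_0(\alpha)\pm4t$ therefore have the same number $n(\alpha)$ of negative eigenvalues.

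Put $a(k)=1_{\{|k|\le2\}}(|e(k)|+t)^{-1/2}$ and $B=a(D)\Pi P\Pi a(D)$. Then:
\[
a(D)(T_0\pm4t)a(D)=\frac{e(D)\pm4t}{|e(D)|+t}-B .
\]
Let $\mathcal V$ be the span of the eigenvectors of $B(\alpha)$ with eigenvalues in $(-1,1)$. Its codimension $r(\alpha)$ is at most $\operatorname{tr}B(\alpha)^2$.

With the minus sign, the fraction is at most $-1$ on the plane waves with $e\le t$. The quadratic form is thus negative on the intersection of their span with $\mathcal V$. With the plus sign, the fraction is at least $1$ on the plane waves with $e\ge-t$, and the form is positive on the corresponding intersection. Counting the transverse plane waves of the fiber, we get:
\[
\#\{e\le t\}-r(\alpha)\le n(\alpha)\le\#\{e<-t\}+r(\alpha).
\]
Hence $\#\{|e|\le t\}\le2r(\alpha)$. Integrating over $\alpha$ and using \eqref{hs} gives:
\[
ct\le\|B\|_{\HS}^2\le\sum_q|\hat P(q)|^2\int a(k)^2a(k+q)^2\,dk .
\]
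By Lemma~\ref{shell}, the integral is at most $C|q|^{-1}\log^2\delta$. By the Cauchy--Schwarz inequality, it is also at most $\int a^4\le C/t\le C\delta^{-2}$. Therefore $t\le C\beta\log^2\delta$.
\end{proof}

\section{One-Dimensional Operators with Evenly Spaced Bands}\label{oned}

Fix $0<\tau<1/40$. In this section and the next, constants may depend on $\tau$. For a large integer $N$, define:
\[
h=(N-\tfrac18)^{-1},\qquad a_j=(j-\tfrac34)h,\qquad b_j=jh,\qquad \Sigma=[0,\infty)\setminus\bigcup_{j=1}^N(a_j,b_j).
\]
The points of $\Sigma$ below $Nh$ lie in $h\mathbb Z+[0,h/4]$. Hence $\Sigma+\Sigma+\Sigma$ misses $((N-\frac14)h,Nh)$, that is:
\begin{equation}\label{sumset}
\operatorname{dist}(1,\Sigma+\Sigma+\Sigma)\ge h/8 .
\end{equation}
For a bounded real function $\xi$ on $\R$, let:
\[
A=\frac d{dx}-\xi,\qquad \mathcal D_\xi=\begin{pmatrix}0&A^*\\A&0\end{pmatrix},\qquad \mathcal D_\xi^2=A^*A\oplus AA^* .
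\]
Set $\eta=h^{1/2-\tau}$ and $\kappa=h^{-\tau}$.

\begin{theorem}\label{thm1d}
For large $N$, there is a real trigonometric polynomial $\xi$, with a period in $2\pi\mathbb N$ and frequencies in $[-\kappa,\kappa]$, such that $\|\xi\|_\infty\le\eta$ and $\sigma(\mathcal D_\xi^2)\cap[0,2]$ lies within distance $Ch^2$ of $\Sigma$.
\end{theorem}

We use the torus of finite-gap operators with spectrum $\Sigma$, see \cite{DMN}. For $\theta\in\mathbb T^N=(\R/2\pi\mathbb Z)^N$, put:
\[
\mu_j=\frac{a_j+b_j}2+\frac{3h}8\cos\theta_j\in[a_j,b_j],\qquad
w_j(\mu)=\Big(\mu\prod_{l\ne j}(\mu-a_l)(\mu-b_l)\Big)^{1/2}.
\]
The Dubrovin flow on $\mathbb T^N$ is given by:
\begin{equation}\label{flow}
\theta_j'=\frac{2w_j(\mu_j)}{\prod_{l\ne j}|\mu_j-\mu_l|}.
\end{equation}
A function on the torus becomes a function of $x$ along each orbit, and a prime denotes the derivative along the flow. For $s\ge0$, define:
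\[
V=\sum_j(a_j+b_j-2\mu_j),\qquad y_s=\prod_j\frac{(\mu_j+s)^{1/2}}{[(a_j+s)(b_j+s)]^{1/4}},\qquad \Xi=\frac{y_0'}{y_0}.
\]
The next lemma is classical apart from the dependence on $N$. It is proved in the appendix.

\begin{lemma}\label{fg}
The following hold, with constants independent of $N$.
\begin{enumerate}
\item[(a)] $y_s''=(V+s)y_s-sy_s^{-3}$.
\item[(b)] Along every orbit, $\sigma(\mathcal D_\Xi)\subset\{k\in\R:k^2\in\Sigma\}$.
\item[(c)] $|\Xi^{(m)}|\le C_m$ for every $m\ge0$.
\item[(d)] There is a diffeomorphism $\theta\mapsto z$ of $\mathbb T^N$ that turns the flow into $z\mapsto z+\nu x$, with $\nu\in\R^N$. The normalized Haar measure in $z$ is:
\[
d\mathbb P=\mathrm{const}\cdot\prod_{i<j}|\mu_i-\mu_j|\prod_j\frac{d\theta_j}{w_j(\mu_j)}.
\]
Moreover, $\theta_j'\le N^C$ and $|\nabla_z\Xi|\le N^C$.
\end{enumerate}
\end{lemma}

The main estimate says that $\Xi$ is small on most of the torus. We write $\E$ and $\|\cdot\|_p$ for the mean and the $L^p$ norm with respect to $\mathbb P$. Since $\mathbb P$ is invariant, every derivative along the flow has mean zero.

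\begin{lemma}\label{moment}
For every integer $p\ge1$, we have $\|\Xi\|_p\le C_p\sqrt h\log N$.
\end{lemma}

\begin{proof}
\emph{Step 1. Concentration.} Let $c_{ij}$ be the largest change, in the distance $\sup_B|\mathbb P_1(B)-\mathbb P_2(B)|$, that a change of $\theta_j$ causes in the conditional law of $\theta_i$ given all other angles. We use the concentration inequality of K\"ulske \cite{Ku}: if all row and column sums of $(c_{ij})$ are at most $c_0<1$, then:
\begin{equation}\label{conc}
\mathbb P(|f-\E f|>r)\le2\exp\Big(-\frac{c\,r^2}{\sum_j(\operatorname{osc}_jf)^2}\Big).
\end{equation}
Here $\operatorname{osc}_j$ is the largest oscillation in the $j$-th variable, and $c>0$ depends only on $c_0$.

Let $n=|i-j|\ge1$. A change of $\theta_j$ adds to the conditional log-density of $\theta_i$ a function whose oscillation is at most:
\[
\Delta_n=\int_{a_i}^{b_i}\!\int_{a_j}^{b_j}\frac{d\mu\,d\tilde\mu}{(\mu-\tilde\mu)^2}=-\log\Big(1-\frac9{16n^2}\Big).
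\]
Interpolate linearly between the two log-densities. The derivative of the probability of an event is its covariance with the added function, which is at most $\Delta_n/4$ in modulus. Thus $c_{ij}\le\Delta_n/4$. By Euler's product for the sine, the row and column sums are at most:
\[
\frac12\sum_{n\ge1}\Delta_n=\frac12\log\frac{3\pi/4}{\sin(3\pi/4)}<0.61 .
\]

Let $m_s=\E\log y_s$, $\phi_s=\log y_s-m_s$ and $\sigma_s^2=h/(h+s)$. We have $\operatorname{osc}_j\phi_s\le Ch/(jh+s)$, and the squares of these numbers sum to at most $C\sigma_s^2$. For all finite $p$ and real $\lambda$, \eqref{conc} gives:
\begin{equation}\label{subg}
\|\phi_s\|_p\le C_p\sigma_s,\qquad\|e^{\lambda\phi_s}-1\|_p\le C_{p,\lambda}\sigma_s .
\end{equation}

\emph{Step 2. A Wronskian identity.} Put $f_s=s(1-y_s^{-4})$. For $0\le s<\tilde s$, let $W=e^{\phi_s+\phi_{\tilde s}}$, $\psi=\phi_s-\phi_{\tilde s}$ and $\zeta=W\psi'$. Lemma~\ref{fg}(a) gives:
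\begin{equation}\label{wr}
\zeta'=W(f_s-f_{\tilde s}).
\end{equation}
Taking the mean of \eqref{wr} for the pair $(0,s)$, we find $\E e^{\phi_0+\phi_s}=e^{-4m_s}\,\E e^{\phi_0-3\phi_s}$. Both means are at least $1$ by Jensen's inequality, and both equal $\E e^{\phi_0}+O(\sigma_s)$ by \eqref{subg}. Hence $e^{-4m_s}=1+O(\sigma_s)$, and so $\|f_s\|_p\le C_ps\sigma_s$.

\emph{Step 3. Summation over scales.} Let $s<\tilde s$ be consecutive terms of the sequence $0,h,2h,4h,\dots$. By \eqref{subg}, \eqref{wr} and H\"older's inequality, $\|\psi\zeta'\|_p\le C_p\tilde s\sigma_s^2\le C_ph$ for all $p$. Integration by parts gives:
\begin{align*}
\E[W^{-1}\zeta^{2p}]=\E[\psi'\zeta^{2p-1}]&=-(2p-1)\,\E[\psi\zeta'\zeta^{2p-2}]\\
&\le(2p-1)\,\E[W^{-1}\zeta^{2p}]^{1-1/p}\,\E[W^{p-1}|\psi\zeta'|^p]^{1/p}.
\end{align*}
All positive and negative moments of $W$ are bounded. Hence $\E[W^{2p-1}\psi'^{\,2p}]\le C_ph^p$, and the Cauchy--Schwarz inequality gives $\|\phi_s'-\phi_{\tilde s}'\|_p\le C_p\sqrt h$.

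Finally, $\Xi=\phi_0'$, while $|\phi_s'|=\frac12|\sum_j\mu_j'/(\mu_j+s)|\le N^C/s$. The last quantity is below $h$ after $O(\log N)$ terms of the sequence. The lemma follows on adding the differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1d}]
Regard $\Xi$ as a function of $z$. Let $n$ be a large fixed power of $N$, and choose $\tilde\nu\in n^{-1}\mathbb Z^N$ with $|\tilde\nu_j-\nu_j|\le1/n$. The function $\tilde\xi(x)=\Xi(z+\tilde\nu x)$ has period $\ell=2\pi n$. The average over $z$ of $\int_0^\ell|\tilde\xi|^p$ is $\ell\|\Xi\|_p^p$, so we can fix $z$ with $\|\tilde\xi\|_{L^p(0,\ell)}\le\ell^{1/p}\|\Xi\|_p$.

Let $\vartheta$ be a real even Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Put $\vartheta_\kappa(x)=\kappa\vartheta(\kappa x)$ and $\xi=\vartheta_\kappa*\tilde\xi$. By H\"older's inequality and Lemma~\ref{moment}:
\[
\|\xi\|_\infty\le C_p(\kappa\ell)^{1/p}\sqrt h\log N\le\eta,
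\]
provided that first $p$ and then $N$ are taken large.

For $x_0\in\R$, let $\xi_{x_0}(x)=\Xi(z+\tilde\nu x_0+\nu(x-x_0))$, which follows an exact orbit. By Lemma~\ref{fg}(d) and the choice of $n$, we have $|\tilde\xi(x)-\xi_{x_0}(x)|\le h^4|x-x_0|$. By Lemma~\ref{fg}(c) and the vanishing moments of $\vartheta$, we have $\|\vartheta_\kappa*\xi_{x_0}-\xi_{x_0}\|_\infty\le C_m\kappa^{-m}$ for every $m$. Hence $|\xi-\xi_{x_0}|\le Ch^2$ for $|x-x_0|\le h^{-2}$.

Choose a smooth $\chi$ supported in $[-h^{-2},h^{-2}]$, with $\|\chi\|_{L^2}=1$ and $\|\chi'\|_{L^2}\le Ch^2$. Write $\chi_{x_0}=\chi(\cdot-x_0)$. Let $k\in\R$ have distance $d$ from $\pm\sqrt\Sigma$. Lemma~\ref{fg}(b), applied to $\xi_{x_0}$, gives for $u\in H^1(\R,\mathbb C^2)$:
\[
d\,\|\chi_{x_0}u\|\le\|\chi_{x_0}(\mathcal D_\xi-k)u\|+\|\chi_{x_0}'u\|+Ch^2\|\chi_{x_0}u\| .
\]
Taking the $L^2$ norm in $x_0$ yields $(d-Ch^2)\|u\|\le\|(\mathcal D_\xi-k)u\|$. Thus $\sigma(\mathcal D_\xi)$ lies within $Ch^2$ of $\pm\sqrt\Sigma$, and the theorem follows.
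\end{proof}

\section{Construction of the Crystals}\label{pf3}

Let $\xi$ be given by Theorem~\ref{thm1d}, with period $\ell$. Write $\xi_j=\xi(x_j)$, $\xi_j'=\xi'(x_j)$ and $\bxi=(\xi_1,\xi_2,\xi_3)$. Bernstein's inequality gives $\|\xi^{(m)}\|_\infty\le\kappa^m\eta$. Set:
\[
K=\lceil h^{-8\tau}\rceil,\qquad \delta_0=\sqrt K\,\kappa\eta\le2h^{1/2-6\tau}.
\]
Since $\tau<1/40$, we have:
\begin{equation}\label{small}
\delta_0^3=o(h),\qquad \kappa^4\eta^2/K=o(h).
\end{equation}
We work with $\alpha$-quasiperiodic fields on the cube of side $\ell$. All error terms are in operator norm and are uniform in $\alpha$.

\subsection{A separable magnetic medium}
Let $A_j=\partial_j-\xi_j$, $\mathsf d=\nabla-\bxi$ and $\mathcal C=\mathsf d\times$. Up to conjugation, $\mathcal C^*\mathcal C$ is the Maxwell operator of the medium with $\epsilon=1/\mu=e^{2\varphi}$, where $\nabla\varphi=\bxi$. Operators with different indices commute, so $\mathcal C\mathsf d=0$ and:
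\begin{equation}\label{kunneth}
\mathcal C^*\mathcal C+\mathsf d\mathsf d^*=\diag\Big(A_jA_j^*+\sum_{i\ne j}A_i^*A_i\Big)_{j=1,2,3}.
\end{equation}
The two terms on the left have orthogonal ranges. Hence every nonzero point of $\sigma(\mathcal C^*\mathcal C)$ is a sum of three points of $\sigma(\mathcal D_\xi^2)$. By \eqref{sumset} and Theorem~\ref{thm1d}, the operator $T_{\rm ref}=\mathcal C^*\mathcal C-I$ satisfies:
\begin{equation}\label{refgap}
\|T_{\rm ref}v\|\ge\tfrac h{10}\|v\| .
\end{equation}
Expanding \eqref{kunneth} gives $T_{\rm ref}=M+W_1+W_2$, with:
\[
W_1=U+Q+Q^*,\qquad W_2=|\bxi|^2I-B,
\]
where:
\[
\varrho=\nabla\cdot\bxi,\qquad U=\diag(\varrho-2\xi_j'),\qquad Qu=\nabla(\bxi\cdot u),\qquad B=\bxi\otimes\bxi .
\]
Define the first order operator:
\[
\Lambda=\Lambda_0+\Lambda_0^*,\qquad(\Lambda_0u)_i=\sum_{j\ne i}\xi_i\,\partial_j(\xi_j'u_j).
\]

\begin{lemma}\label{effective}
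There is a smooth, periodic, real symmetric matrix field $B_1$, with $\|B_1\|\le C\kappa^2\eta^2$, such that the operator:
\[
S=\Pi\,(M+U-UGU+\Lambda+B_1)\,\Pi
\]
satisfies $\|Su\|\ge\frac h{12}\|u\|$ on the range of $\Pi$, for large $N$.
\end{lemma}

\begin{proof}
Let $S_{\rm ref}=\Pi(M+W_1+W_2-W_1GW_1)\Pi$. For $u$ in the range of $\Pi$, put:
\[
v=u-GW_1u-G(W_2-W_1GW_1)u .
\]
All fields that occur have frequencies at most $C\kappa$, and on such fields $W_1=O(\kappa\eta)$. Since $MG=I-\Pi$, we find $T_{\rm ref}v=S_{\rm ref}u+O(\delta_0^3)u$. As $\Pi v=u$, \eqref{refgap} and \eqref{small} give $\|S_{\rm ref}u\|\ge\frac h{11}\|u\|$.

The range of $Q$ consists of gradients, so $\Pi Q=0$ and $GQ=-Q$. Therefore:
\[
S_{\rm ref}=\Pi\,(M+U-UGU+W_2+Q^*Q+UQ+Q^*U)\,\Pi .
\]
Write $\{\cdot,\cdot\}$ for the anticommutator. Modulo multiplication operators, we have:
\begin{align*}
(Q^*Q)_{ij}&\equiv-\tfrac12\{B_{ij},\Delta\}-(\xi_i\xi_j'\partial_j-\xi_i'\xi_j\partial_i),\\
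(UQ+Q^*U)_{ij}&\equiv\varrho\,(\xi_j\partial_i-\xi_i\partial_j)+2(\xi_i\xi_j'\partial_j-\xi_i'\xi_j\partial_i),\\
\Lambda_{ij}&\equiv\xi_i\xi_j'\partial_j-\xi_i'\xi_j\partial_i .
\end{align*}
It follows that:
\[
Q^*Q+UQ+Q^*U=-\tfrac12\{B,\Delta\}+\Lambda+Q\varrho+\varrho Q^*+B_0,
\]
where $B_0$ is a matrix field. It is real and symmetric, because all other terms are real and formally self-adjoint. Its entries are quadratic in $\xi$ with two derivatives in total, so $B_0=O(\kappa^2\eta^2)$.

Now $\Pi(Q\varrho+\varrho Q^*)\Pi=0$ and $-\Delta\Pi=(M+I)\Pi$. With $B_1=|\bxi|^2I+B_0$, we obtain $S_{\rm ref}=S+\frac12\Pi\{B,M\}\Pi$. Let $J=\Pi-\frac12\Pi B\Pi=\Pi+O(\eta^2)$. Since $\Pi M\Pi$ is bounded and $S_{\rm ref}=\Pi M\Pi+O(\kappa\eta)$, we have $JS_{\rm ref}J=S+O(\delta_0^3)$. The lemma follows from \eqref{small}.
\end{proof}

\subsection{Removing the magnetic response}
The term $\Lambda$ is the only part of $S$ that a permittivity does not supply directly. We generate it as the second order effect of three fine gratings. For $j=1,2,3$, let:
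\[
X_j=\xi_j\,\be_j\otimes\be_j,\qquad Y_j=\sum_{l\ne j}\xi_l'\,\be_l\otimes\be_l,\qquad Z_j=\sqrt{K/2}\,(X_j+iY_j),
\]
and define:
\[
P_1=\sum_{j=1}^3\big(Z_je^{iKx_j}+\overline{Z_j}e^{-iKx_j}\big),\qquad P_2=K\diag(\xi_j^2)-B_1,\qquad P=-U+P_1+P_2 .
\]
The field $P$ is real and symmetric. It has period $\ell$ because $K$ is an integer. We have $\|P\|\le C\delta_0$ and $\|P_2\|\le C\delta_0^2$.

\begin{lemma}\label{gadget}
We have $\Pi(M-P-PGP)\Pi=S+o(h)$.
\end{lemma}

\begin{proof}
Since $K/\kappa\to\infty$, a term vanishes between two factors $\Pi$ unless its exponentials $e^{\pm iKx_j}$ cancel. Thus $\Pi P_1\Pi=\Pi P_1GU\Pi=\Pi UGP_1\Pi=0$, and:
\[
\Pi P_1GP_1\Pi=\Pi\sum_j\big[\overline{Z_j}\,G(D+K\be_j)Z_j+Z_j\,G(D-K\be_j)\overline{Z_j}\big]\Pi .
\]
For $|k|>2$, the symbol of $G$ is $\pi(k)/e(k)-k\otimes k/|k|^2$. For $|k|\le C\kappa$, this gives:
\[
-G(k\pm K\be_j)=\be_j\otimes\be_j\pm\frac{\Gamma_j(k)}K+O\Big(\frac{\kappa^2}{K^2}\Big),\qquad
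\Gamma_j(k)=\sum_{l\ne j}k_l(\be_j\otimes\be_l+\be_l\otimes\be_j).
\]
We insert these three terms in $-\Pi P_1GP_1\Pi$. As $Y_j\be_j=0$, the first contributes $K\diag(\xi_j^2)$. The second contributes:
\[
\sum_j\big(iX_j\Gamma_j(D)Y_j-iY_j\Gamma_j(D)X_j\big)=\Lambda_0+\Lambda_0^* .
\]
The third contributes $O(\kappa^4\eta^2/K)$. The terms of $PGP$ that contain $P_2$ are $O(\delta_0^3)$. By \eqref{small}, we conclude that:
\[
\Pi(M-P-PGP)\Pi=\Pi\big(M+U-P_2-UGU+K\diag(\xi_j^2)+\Lambda\big)\Pi+o(h)=S+o(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $\curl\curl E=\lambda(I+P)E$ has a nonzero $\alpha$-quasiperiodic solution with $|\lambda-1|\le h/20$. Then $ME=P_\lambda E$, where $P_\lambda=P+(\lambda-1)(I+P)=O(\delta_0)$. Set $u=\Pi E$. We have $E=u+GP_\lambda E$, so $u\ne0$ and:
\[
Mu=\Pi(P_\lambda+P_\lambda GP_\lambda)u+O(\delta_0^3)u=\Pi(P+PGP)u+(\lambda-1)u+o(h)u .
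\]
Lemma~\ref{gadget} gives $\|Su\|\le(h/20+o(h))\|u\|$, which contradicts Lemma~\ref{effective}. Hence $I+P$ has a complete gap with $g\ge h/30$.

Given a small $\delta$, let $N$ be the least integer with $h^{1/2-7\tau}\le\delta$. Then $\delta_0=o(\delta)$, so $\epsilon=(I+P)/(1-\|P\|)$ belongs to $\mathcal E_\delta$. It has a complete gap with midpoint $\omega=1+o(1)$ and $g\ge c\delta^{2/(1-14\tau)}$. This exceeds $\delta^{2+\gamma}$ if first $\tau$ and then $\delta$ are small.

It remains to estimate \eqref{beta}. The fields $U$ and $P_1$ have mean zero. The entries of $U$ are sums of terms $\pm\xi_j'$, and they contribute at most $C\sum_k|k||\hat\xi(k)|^2\le C\kappa\eta^2$. The frequencies of $P_1$ exceed $K/2$, so it contributes at most $C\delta_0^2/K$. The field $P_2$ contributes at most $C\delta_0^4/\delta^2$. Hence $\beta=o(\delta^2)$.
\end{proof}

\subsection{Two isotropic phases}
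We use the following results of Murat and Tartar, see \cite[Chapters 1 and 2]{Al}.
\begin{enumerate}
\item[(i)] Let $0<f<1$, and let $\Theta\ge0$ be symmetric with trace one. Then $I+f\delta(I+(1-f)\delta\Theta)^{-1}$ is the effective tensor of a sequential laminate of the phases $1$ and $1+\delta$. Every measurable field of such tensors is an $H$-limit of two-phase coefficients.
\item[(ii)] $H$-convergence is metrizable and is implied by convergence almost everywhere.
\item[(iii)] Suppose that $\epsilon_n$ $H$-converges to $\epsilon$, that $E_n\rightharpoonup E$ in $L^2$, and that $\curl E_n$ and $\nabla\cdot(\epsilon_nE_n)$ are bounded in $L^2$. Then $\epsilon_nE_n\rightharpoonup\epsilon E$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{twophase}]
The upper bound is Theorem~\ref{universal}. For the lower bound, observe that a tensor $A$ has the form in (i) when:
\[
f\,\delta(A-I)^{-1}=I+(1-f)\delta\Theta .
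\]
Suppose that $\delta(A-I)^{-1}$ is within $c\delta$ of $(2+\delta/3)I$. The trace of this equation determines $f=\frac12+O(c\delta)$, and its trace-free part determines $\Theta=\frac13I+O(c)$, which is positive for small $c$. Thus the tensors in (i) fill a ball of radius $c\delta^2$ about a multiple of $I$.

We apply Theorem~\ref{sharp} with a small multiple of $\delta^2$ in place of $\delta$, and multiply the result by a constant. This gives a periodic $\epsilon$ with values in that ball and a complete gap with $g\ge(c\delta^2)^{2+\gamma}$. By (i), (ii) and the Vitali covering theorem, $\epsilon$ is the $H$-limit, on the cell, of crystals $\epsilon_n$ made of finitely many disjoint balls.

We claim that, for large $n$, the closed middle half of the gap contains no Bloch frequency of $\epsilon_n$. Otherwise, along a subsequence, there are $\alpha_n$-quasiperiodic solutions of $\curl\epsilon_n^{-1}\curl H_n=\omega_n^2H_n$, normalized in $L^2$ of the cell, with $\alpha_n\to\alpha$ and with $\omega_n$ converging to a point of the gap. The fields $H_n$ are divergence free and have bounded curl, so they are bounded in $H^1_{\rm loc}$. A further subsequence converges in $L^2_{\rm loc}$ to a nonzero $\alpha$-quasiperiodic field. By (iii), applied to $E_n=\epsilon_n^{-1}\curl H_n$, this field is a Bloch wave of $\epsilon$ with frequency in the gap. This contradiction proves the claim and the corollary.
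\end{proof}

\section{Conclusions}
The relative width of a complete gap in a non-magnetic three-dimensional medium of contrast $1+\delta$ is at most $C\delta^{3/2}$. A gap of relative width $g$ therefore requires $\delta\ge cg^{2/3}$, whatever the geometry. Among crystals with scattering strength $O(\delta^2)$, the optimal width is $\delta^{2+o(1)}$. Two exponents are left undetermined. Without a restriction on the scattering strength, the optimal exponent is only shown to lie between $3/2$ and $2$. For isotropic media, the lower bound obtained here has exponent $4$. We have not computed the constants.

\appendix
\section{Proof of Lemma~\ref{fg}}

(a) Let $F(E)=\prod_j(E-\mu_j)$ and $R(E)=E\prod_j(E-a_j)(E-b_j)$. Primes still denote derivatives in $x$. By \eqref{flow}, $F'^2=-4R$ at each $E=\mu_j$. Hence $R+\frac14F'^2=FH$, where $H$ is a monic polynomial in $E$ of degree $N+1$. Differentiating in $x$ shows that $H=\frac12F''$ at $E=\mu_j$ whenever $\mu_j'\ne0$, and so for all $x$ by continuity. Thus $H-\frac12F''$ is $F$ times a monic linear factor. Comparing the coefficients of $E^{2N}$ identifies this factor as $E-V$. We obtain:
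\[
\tfrac12FF''-\tfrac14F'^2+(E-V)F^2=R .
\]
At $E=-s$, this is (a).

(b) Part (a) with $s=0$ gives $\Xi'+\Xi^2=V$, so $A^*A=-d^2/dx^2+V$. For $s>0$, the functions $y_s\exp(\pm\sqrt s\int_0^xy_s^{-2})$ solve $(A^*A+s)u=0$ and decay at $\mp\infty$. The diagonal of the Green's function at $E=-s$ is therefore $y_s^2/(2\sqrt s)$. Its continuation to the upper half plane is $\pm F(E)/(2\sqrt{-R(E)})$. This has real, continuous boundary values on each $(a_j,b_j)$, where $R<0$. By Stone's formula, $\sigma(A^*A)\subset\Sigma$. The operator $AA^*$ has the same nonzero spectrum, and $0\in\Sigma$.

(c) The function:
\[
\log y_s=\tfrac14\sum_j\big[2\log(1+\mu_j/s)-\log(1+a_j/s)-\log(1+b_j/s)\big]
\]
is analytic for complex $|s|>2$, and (a) persists there. On $|s|=4$, each of the $N$ terms is $O(h)$, so $y_s^{\pm1}$ are bounded. Since $y_s=1-V/(4s)+O(s^{-2})$, we have:
\[
V=-\frac{2}{\pi i}\oint_{|s|=4}y_s\,ds .
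\]
Suppose that $y_s$ is bounded in $C^m(\R)$, uniformly for $|s|=4$. Then so is $V$, and by (a) so is $y_s''$. By induction, using $\|y'\|_\infty^2\le4\|y\|_\infty\|y''\|_\infty$, all derivatives of $V$ are bounded. At a maximum of $|\Xi|$ on the torus, we have $\Xi'=0$, so $\Xi^2\le\max V$. The equation $\Xi'=V-\Xi^2$ now gives (c).

(d) For a real polynomial $p$ of degree less than $N$, consider the closed form:
\[
\Omega_p=\sum_j(-1)^{N-j}\frac{p(\mu_j)}{w_j(\mu_j)}\,d\theta_j .
\]
If its periods over the $N$ coordinate circles vanish, then $p$ has a zero in each $[a_j,b_j]$, so $p=0$. Hence there are polynomials $p_i$ for which $\Omega_{p_i}$ has period $2\pi$ on the $i$-th circle and $0$ on the others. Put $dz_i=\Omega_{p_i}$.

By Vandermonde's formula, the Jacobian of $\theta\mapsto z$ is a nonzero constant times the density of $\mathbb P$. The map is thus a covering of $\mathbb T^N$. It induces the identity on the fundamental group, so it is a diffeomorphism. The value of $\Omega_p$ on the vector field \eqref{flow} is $2\sum_jp(\mu_j)/\prod_{l\ne j}(\mu_j-\mu_l)$. By Lagrange interpolation, this is twice the coefficient of $E^{N-1}$ in $p$. Hence each $z_i'$ is constant.

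We turn to the bounds. Let $\mu\in[a_i,b_i]$ and $l\ne i$. As $\tilde\mu$ ranges over $[a_l,b_l]$, the distance $|\mu-\tilde\mu|$ varies by a factor of at most $1+3/|i-l|$. The product of these factors over $l$ is at most $CN^6$, and $h/4\le\mu\le2$. Therefore:
\begin{equation}\label{poly}
N^{-C}\le\frac{\prod_{l\ne i}|\mu-\mu_l|}{w_i(\mu)}\le N^C .
\end{equation}
In particular, $\theta_i'\le N^C$.

Fix a point of the torus, and let $p(E)=\prod_{l\ne j}(E-\mu_l)/(\mu_j-\mu_l)$. At this point, $\Omega_p=\pm d\theta_j/w_j(\mu_j)$. On the other hand, $\Omega_p$ is a combination of the forms $dz_i$, whose coefficients are its periods divided by $2\pi$. Hence:
\[
\Big|\frac{\partial\theta_j}{\partial z_i}\Big|\le w_j(\mu_j)\max_{\mu\in[a_i,b_i]}\frac{|p(\mu)|}{w_i(\mu)}
=\frac{\theta_j'}2\max_{\mu\in[a_i,b_i]}\frac{\prod_{l\ne j}|\mu-\mu_l|}{w_i(\mu)}\le N^C .
\]
Here we used \eqref{poly}, and $|\mu-\mu_i|\le3|\mu-\mu_j|$ for $i\ne j$. Finally, $\Xi=-\frac{3h}{16}\sum_j\theta_j'\sin\theta_j/\mu_j$ and $|\partial_{\theta_l}\log\theta_j'|\le CN$. Thus $|\nabla_\theta\Xi|\le N^C$, and the chain rule gives $|\nabla_z\Xi|\le N^C$. \qed

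\end{document}
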